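\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{colonequals}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\bu}{\mathbf u}
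\newcommand{\bt}{\mathbf t}

\begin{document}

\title{Pure fields and Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every prime $p \geq 5$ there is an elliptic curve over $\Q$ whose rank increases over $\Q(\sqrt[p]{m})$ for infinitely many squarefree integers $m$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Can one find new points on an elliptic curve by extracting a single root of a rational number? Let $E$ be an elliptic curve over $\Q$ and let $p$ be a prime. We wish to compare $E(\Q)$ with the group of points over the \emph{pure field} $\Q(\sqrt[p]{m})$. For $p=2$, giving rational values to $x$ in a Weierstrass equation shows that the rank increases over infinitely many such fields. T.~Dokchitser \cite{TD} proved the same for $p=3$, also by a geometric construction.

For larger $p$, root numbers predict many examples \cite{VD}. Suppose for instance that $E$ is semistable, that $p \equiv 3 \pmod 4$, and that every bad prime is a nonzero square modulo $p$. Then the Birch--Swinnerton-Dyer (BSD) conjecture implies
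\begin{equation} \label{e:predict}
\rk E\bigl(\Q(\sqrt[p^k]{m})\bigr) \geq k
\end{equation}
for all $k \geq 1$ and all squarefree $m>1$; see \cite[\S 3]{CKD}. Root numbers do not produce points, however, and the following question remains.

\begin{ques} \label{q:main}
Given a prime $p$, is there an elliptic curve over $\Q$ whose rank increases over infinitely many pure fields of degree $p$?
\end{ques}

Rohrlich \cite{Rohrlich}, Liu--Lorenzini \cite{LL}, and Suresh \cite{Suresh} construct elliptic curves with a new point over a given number field, but their constructions reach only fields of small degree. For general $p$ we know of no earlier result producing even one pair $(E,m)$ for which the rank increases.

\subsection{Main result}

We answer Question \ref{q:main} affirmatively, and we determine the rank exactly.

\begin{thm} \label{t:main}
Let $p \geq 5$ be prime and let $n=p^k$ with $k \geq 1$. There are infinitely many elliptic curves $E$ over $\Q$, with distinct $j$-invariants, having the following property. For infinitely many squarefree $m>1$,
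\[ \rk E\bigl(\Q(\sqrt[n]{m})\bigr)=\ord_{s=1} L\bigl(E/\Q(\sqrt[n]{m}),s\bigr)=\rk E(\Q)+k, \]
and $\Sha(E/\Q(\sqrt[n]{m}))$ is finite.
\end{thm}

The theorem is a consequence of two others. Put $K \colonequals \Q(\mu_n)$, and consider the condition
\begin{equation} \label{e:star}
\text{some element of $\Gal(\Qbar/\Q(\mu_{pn}))$ acts on $E[p]$ with trace different from $2$.}
\end{equation}

\begin{thm} \label{t:seed}
Let $p \geq 5$. There are infinitely many elliptic curves $E$ over $\Q$, without complex multiplication \textup{(CM)} and with distinct $j$-invariants, that satisfy \eqref{e:star} and $\ord_{s=1}L(E/K,s)=1$.
\end{thm}

\begin{thm} \label{t:spread}
Let $p \geq 5$, and let $E$ be an elliptic curve over $\Q$ without CM that satisfies \eqref{e:star} and $\ord_{s=1}L(E/K,s)=1$. Then there are an integer $r$ and a set $\mathcal P$ of primes of positive density such that every product of $r$ distinct primes of $\mathcal P$ has a divisor $m>1$ with the following properties. With $L_m \colonequals K(\sqrt[n]{m})$, the group $\Sha(E/L_m)$ is finite, and for every character $\chi$ of $\Gal(L_m/K)$,
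\[ \ord_{s=1}L(E/K,\chi,s)=\dim\,(E(L_m)\otimes\C)^{\chi}=1. \]
\end{thm}

Our curves depend on $n$, and we cannot prescribe $m$; so we do not prove \eqref{e:predict} in the generality in which it is predicted. The proof of Theorem \ref{t:seed} uses one result that is so far available only as a preprint, the $2$-converse theorem of OpenAI \cite{OpenAI}. It is stated as Theorem \ref{t:converse} and is applied only in \S\ref{s:quadratic}.

\subsection{Sketch of the proof}

The field $L_m$ lies in a ring class field of the CM field $K$. It therefore receives traces of Heegner points from a Shimura curve over the maximal real subfield of $K$. Suppose that the basic Heegner point in $E(K)$ is nontorsion. We choose the conductors so that the Euler factors in the trace relations are prime to $p$. If too many character components of the higher Heegner points vanished, the basic point would then be divisible by too high a power of $p$. This proves Theorem \ref{t:spread}. The counting argument is a finite form of the one introduced by Kriz and Nordentoft \cite{KN} for Dirichlet twists.

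Most of the work goes into Theorem \ref{t:seed}, where the twists of a single curve by all characters modulo $n$ must be controlled together. We begin with a CM curve $A$. By the method of Mazur and Rubin \cite{MR}, we find a quadratic twist $A^d$ with trivial $2$-Selmer group over the largest subfield of $K$ of odd degree. Here we must introduce primes in pairs, a device that we borrow from Khare--Larsen--Ramakrishna \cite{KLR}. The BSD formula, which is known for this curve, then shows that all the twisted central values of $A^d$ become $2$-adic units after division by explicit powers of $2$. We carry out this division on modular symbols, in the manner of Zhao \cite{Zhao}, so that it respects congruences modulo $2$.

Finally we raise the level. We find an elliptic curve $B$ with $B[2]\simeq A[2]$ and with exactly one new bad prime $q$, a primitive root modulo $n$. Multiplicity one gives a congruence between the modular symbols of $A$ and $B$, as in Vatsal \cite{Vatsal}. On the twist by a character $\psi$ it introduces a factor $1\pm\psi(q)^{-1}$, which is nonzero modulo $2$ unless $\psi^2=1$. The two remaining characters contribute exactly one zero. We see this by comparing $2$-Selmer groups, as in Le Hung--Li \cite{LHL}. The required curve is $E=B^d$.

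\subsection{Root numbers and the work of Darmon and Tian}

Coates, Fukaya, Kato, and Sujatha \cite{CFKS} proved versions of \eqref{e:predict} for Selmer groups. The proposal that Heegner points over cyclotomic fields account for this growth is due to Darmon and Tian \cite{DT}. Under Iwasawa-theoretic hypotheses, they relate the expected ranks to the nonvanishing of the corresponding derivatives of $L$-functions. We use points of the same kind, and we obtain the nonvanishing by letting $m$ vary.

The level raising cannot be avoided. If $p \equiv 1 \pmod{24}$, then every elliptic curve over $\Q$ with integral $j$-invariant has root number $+1$ over $\Q(\sqrt p)$, and hence over $K$. For such $p$, no CM curve over $\Q$ has analytic rank one over $K$.

\subsection{Organization}

The twist $A^d$ is constructed in \S\ref{sec:selmer}, and its central values are studied in \S\ref{sec:symbols}. We prove Theorem \ref{t:seed} in \S\ref{sec:raise}. Theorems \ref{t:spread} and \ref{t:main} are proved in \S\ref{sec:heegner}.

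\section{An auxiliary CM curve} \label{sec:selmer}

Throughout, $p\geq5$ is prime, $n=p^k$, and $K=\Q(\mu_n)$. Let $F$ be the largest subfield of $K$ of odd degree. It is totally real, and $G\colonequals\Gal(F/\Q)$ is cyclic; fix a generator $\gamma$. We write $G_M$ for the absolute Galois group of a field $M$.

\subsection{Basic facts}

If $p\equiv2\pmod 3$, let $c\colonequals 3p$. If $p\equiv1\pmod3$, let $c\colonequals 3c'$, where $c'\nmid 6p$ is a prime such that $4c$ is not a cube modulo $p$. Define
\[ A\colon y^2+y=x^3+(c^2-1)/4. \]
This curve has CM by $\Z[\mu_3]$ and discriminant $-27c^4$. Its conductor $N$ is odd, and its reduction is additive at the primes dividing $c$. Put $V\colonequals A[2]$. The model $y^2=x^3+16c^2$ shows that $\Q(V)=\Q(\sqrt{-3},\sqrt[3]{4c})$, an extension with group $S_3$. If $\ell\nmid 2c$ is a prime with $\ell\equiv2\pmod3$, then $a_\ell(A)=0$ and Frobenius at $\ell$ acts on $V$ as a transposition.

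\begin{lem} \label{l:local}
Let $M$ be a completion of $\Q$ or $F$ at a place dividing $cp\infty$. Then $H^1(M,V)=0$. If the place is finite, then also $H^0(M,V)=0$.
\end{lem}

\begin{proof}
Complex conjugation acts as a transposition, which settles the real places. At a place dividing $c$, the valuation of $4c$ is the ramification index. This is prime to $3$, because $F$ is unramified outside $p$ and $3\nmid[K:\Q]$ when $p\mid c$. At a place above $p$ with $p\nmid c$, the residue field is $\F_p$. In both cases $4c$ is not a cube in $M$, so $H^0(M,V)=0$. Local duality and the Euler characteristic formula give $H^1(M,V)=0$.
\end{proof}

The aim of this section is the following proposition.

\begin{prop} \label{p:selmer}
There is a squarefree integer $d \geq 1$, prime to $cp$, such that $\Sel_2(A^d/F)=0$ and every prime $\ell\mid d$ is congruent to $17$ modulo $24$ and has odd order modulo $n$.
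\end{prop}

\subsection{Components of the Selmer group}

In the rest of this section, $d$ denotes a product of distinct primes of the kind allowed in Proposition \ref{p:selmer}. We have $\F_2[G]=\prod_e R_e$, where $e$ runs over the divisors of $\#G$ and $R_e$ is the quotient by the $e$th cyclotomic polynomial in $\gamma$. Fix $e$ and put $R\colonequals R_e$. The ring $R$ is a product of fields $\kappa$. These are permuted by the involution $x\mapsto\bar x$ with $\bar\gamma=\gamma^{-1}$.

Let $G_\Q$ act on $R$ through $G$, and put
\[ W\colonequals V\otimes R=\textstyle\bigoplus_\kappa W_\kappa. \]
As $G_\Q$ surjects onto $\GL(V)\times G$, the $W_\kappa$ are pairwise nonisomorphic simple $\F_2[G_\Q]$-modules. By Shapiro's lemma, $\Sel_2(A^d/F)$ is the direct sum over $e$ of groups
\[ \Sel_e(d)=\textstyle\bigoplus_\kappa\Sel_\kappa(d)\subseteq H^1(\Q,W), \]
each defined by local conditions $\mathcal L_w\subseteq H^1(\Q_w,W)$.

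The Weil pairing gives a perfect $R$-valued hermitian pairing on each $H^1(\Q_w,W)$, for which $\mathcal L_w$ is its own orthogonal complement. The local pairings of two global classes have sum zero; we refer to this as \emph{reciprocity}. The difference $\dim_\kappa\mathcal L_{w,\kappa}-\dim_\kappa H^0(\Q_w,W_\kappa)$ equals $1$ for $w=2$, equals $-1$ for $w=\infty$, and is zero otherwise. The Greenberg--Wiles formula therefore gives
\begin{equation} \label{e:dims}
\dim_\kappa\Sel_\kappa(d)=\dim_{\bar\kappa}\Sel_{\bar\kappa}(d).
\end{equation}

Identify $G$ with the subgroup of elements of odd order in $\Gal(K/\Q)$. Call a prime $\ell\nmid cpd$ \emph{admissible for $d$} if
\[ \ell\equiv2\pmod 3,\qquad \ell\equiv1\pmod{8d},\qquad \mathrm{Frob}_\ell=\gamma^e\text{ in }\Gal(K/\Q). \]
Put $\Omega_d\colonequals K(\mu_{8d},V)$. Since $\sqrt{-3}\notin K(\mu_{8d})$, the admissible primes are those whose Frobenius in $\Gal(\Omega_d/\Q)$ lies in a certain conjugacy class. Let $\tau\in G_\Q$ represent this class.

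Let $\ell$ be admissible. Replacing $d$ by $d\ell$ changes the local conditions only at $\ell$. Indeed, $\ell$ is a square at the primes dividing $2d$, Lemma \ref{l:local} applies at $cp\infty$, and elsewhere both conditions are the unramified one. At $\ell$ we have
\[ H^1(\Q_\ell,W)=H^1(\Q_\ell,V)\otimes R=R\bu_\ell\oplus R\bt_\ell, \]
where $\bu_\ell$ and $\bt_\ell$ generate the Kummer images of $A(\Q_\ell)$ and $A^\ell(\Q_\ell)$; these images are distinct by \cite[Lemma 2.11]{MR}. The class $\bu_\ell$ is unramified, both classes are isotropic, and they pair to $1$. The local condition changes from $R\bu_\ell$ to $R\bt_\ell$.

If $e'\nmid e$, then Frobenius at $\ell$ has no nonzero fixed vector on $V\otimes R_{e'}$, so the local cohomology vanishes. Hence
\begin{equation} \label{e:silent}
\Sel_{e'}(d\ell)=\Sel_{e'}(d)\quad\text{for $e'\nmid e$.}
\end{equation}

\begin{lem} \label{l:cheb}
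Let $z_\kappa\in H^1(\Q,W_\kappa)$ be nonzero classes, indexed by some of the factors $\kappa$ of $R$. Then the primes $\ell$ admissible for $d$ with $\loc_\ell z_\kappa=\bu_\ell$ for all these $\kappa$ have positive density.
\end{lem}

\begin{proof}
The group $\Gal(\Omega_d/\Q)$ has a normal subgroup of order $3$ with no nonzero fixed vector on $W$. So each $z_\kappa$ restricts to a nonzero homomorphism on $G_{\Omega_d}$. The image of $z=(z_\kappa)$ on $G_{\Omega_d}$ is a $G_\Q$-submodule with nonzero projection to each $W_\kappa$ concerned, so it is their whole direct sum. If $\ell$ has Frobenius $\sigma\tau$ with $\sigma\in G_{\Omega_d}$, the coefficient of $\bu_\ell$ in $\loc_\ell z$ is the image of $z(\sigma)+z(\tau)$ in $W/(\tau-1)W\simeq R$. Now apply the Chebotarev density theorem.
\end{proof}

\begin{lem} \label{l:one}
There is a prime $\ell$ admissible for $d$ such that, for every factor $\kappa$ of $R$,
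\[ \begin{cases}
\dim\Sel_\kappa(d\ell)=\dim\Sel_\kappa(d)-1, & \text{if $\Sel_\kappa(d)\neq0$;}\\
\dim\Sel_\kappa(d\ell)\leq1, & \text{if $\Sel_\kappa(d)=0$.}
\end{cases} \]
\end{lem}

\begin{proof}
Apply Lemma \ref{l:cheb} to one nonzero class $z_\kappa$ in each nonzero $\Sel_\kappa(d)$. If $\Sel_\kappa(d)\neq0$, then $z_{\bar\kappa}$ exists by \eqref{e:dims}. Reciprocity with $z_{\bar\kappa}$ shows that every class in $\Sel_\kappa(d\ell)$ vanishes at $\ell$. So $\Sel_\kappa(d\ell)$ is the kernel of $\loc_\ell$ on $\Sel_\kappa(d)$, which has codimension one. If $\Sel_\kappa(d)=0$, then $\loc_\ell$ embeds $\Sel_\kappa(d\ell)$ in $\kappa\bt_\ell$.
\end{proof}

\subsection{Twisting by pairs of primes}

In the second case of Lemma \ref{l:one}, a component that was zero may become nonzero. Using two primes at once prevents this.

\begin{lem} \label{l:two}
Suppose that $e>1$ and that $\dim\Sel_\kappa(d)\leq1$ for every factor $\kappa$ of $R$. Then there are distinct primes $\ell_1,\ell_2$ admissible for $d$ with $\Sel_e(d\ell_1\ell_2)=0$.
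\end{lem}

\begin{proof}
Let $Z$ be the set of factors $\kappa$ with $\Sel_\kappa(d)=0$. It is stable under the involution by \eqref{e:dims}. Choose $\ell_0$ by Lemma \ref{l:one}. For $\kappa\notin Z$ we have $\Sel_\kappa(d\ell_0)=0$, and $\Sel_\kappa(d)$ has a generator $z_{0,\kappa}$ with localization $\bu_{\ell_0}$ at $\ell_0$.

Let $\mathcal B$ be the system of local conditions on $W$ that agrees on $W_\kappa$ with that of $d$ if $\kappa\in Z$, and with that of $d\ell_0$ otherwise. It is self-dual and its Selmer group is zero. By Poitou--Tate duality, for any finite set $T$ of primes, the classes satisfying $\mathcal B$ outside $T$ map isomorphically onto $\bigoplus_{w\in T}H^1(\Q_w,W)/\mathcal B_w$. So for every $\ell$ admissible for $d\ell_0$ there is a unique class $z_\ell$ that satisfies $\mathcal B$ outside $\ell$ and has
\[ \loc_\ell z_\ell=\bt_\ell+s(\ell)\bu_\ell\quad\text{for some $s(\ell)\in R$.} \]
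By Lemma \ref{l:cheb} and the finiteness of $R$, there is a set $\mathcal S$ of such primes, of positive upper density, on which $s(\ell)$ has a constant value $s$ and $\loc_\ell z_{0,\kappa}=\bu_\ell$ for all $\kappa\notin Z$. Reciprocity applied to $z_\ell$ and itself gives $s=\bar s$.

Define $x\in R$ by its components:
\[ x_\kappa\colonequals\begin{cases}
0, & \text{if $\kappa\in Z$ and $s_\kappa\neq0$;}\\
1, & \text{if $\kappa\in Z$ and $s_\kappa=0$;}\\
\gamma, & \text{if $\kappa\notin Z$.}
\end{cases} \]
Then $s^2+x\bar x$ is nonzero in each $\kappa\in Z$. Also $x+\bar x=\gamma+\gamma^{-1}$ is nonzero in each $\kappa\notin Z$, because $\gamma$ has odd order $e>1$ there.

We claim that there are distinct $\ell_1,\ell_2\in\mathcal S$ with
\begin{equation} \label{e:pair}
\Bigl(\frac{\ell_1}{\ell_2}\Bigr)=1\quad\text{and}\quad\loc_{\ell_2}z_{\ell_1}=x\bu_{\ell_2}.
\end{equation}
Take $J$ distinct primes $\ell\in\mathcal S$. The classes $z_\ell$ and the characters of the fields $\Q(\sqrt\ell)$ define a homomorphism
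\[ G_{\Omega_{d\ell_0}}\to(W\times\Z/2\Z)^J \]
whose image is a $G_\Q$-submodule. A generator of tame inertia at one of these primes maps into the corresponding factor. Its image has nonzero component in each of the pairwise nonisomorphic simple summands of that factor. So the homomorphism is surjective. By the Chebotarev density theorem, the primes $\ell_2$ that satisfy \eqref{e:pair} with none of the $J$ choices of $\ell_1$ have relative density $(1-1/(2\#R))^J$ among the primes admissible for $d\ell_0$. For large $J$ they cannot account for all of $\mathcal S$, and the claim follows.

Reciprocity gives $\loc_{\ell_1}z_{\ell_2}=\bar x\bu_{\ell_1}$. By the first condition in \eqref{e:pair}, the local conditions of $d\ell_1\ell_2$ are $R\bt_{\ell_i}$ at $\ell_i$, and they are those of $d$ elsewhere. Let $z\in\Sel_\kappa(d\ell_1\ell_2)$. We can write
\[ z=b_0z_{0,\kappa}+b_1z_{\ell_1}+b_2z_{\ell_2}\quad\text{with $b_i\in\kappa$,} \]
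where the first term is omitted, and $b_0=0$, if $\kappa\in Z$. The conditions at $\ell_1$ and $\ell_2$ read
\[ b_0+b_1s+b_2\bar x=0,\qquad b_0+b_1x+b_2s=0. \]
If $\kappa\in Z$, the determinant $s^2+x\bar x$ is nonzero, so $z=0$. If $\kappa\notin Z$, reciprocity applied to $z$ and $z_{0,\bar\kappa}$ gives $b_1=b_2$. Adding the two equations then gives $b_1(x+\bar x)=0$, and again $z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{p:selmer}}]
Start with $d=1$ and treat the divisors $e$ of $\#G$ in decreasing order. If $e>1$, apply Lemma \ref{l:one} until all components of $\Sel_e(d)$ have dimension at most one, and then apply Lemma \ref{l:two}. If $e=1$ there is only one component, and Lemma \ref{l:one} suffices. The groups $\Sel_{e'}$ with $e'>e$ are not disturbed: this is \eqref{e:silent}, whose proof applies equally to the pair $\ell_1,\ell_2$.
\end{proof}

\section{Modular symbols} \label{sec:symbols}

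From now on we fix $d$ as in Proposition \ref{p:selmer}. Let $\chi_d$ be the even quadratic character of conductor $d$.

\subsection{Integrality} \label{s:integral}

For an elliptic curve $C$ over $\Q$ with newform $f_C$, put
\[ \{x\}_C\colonequals2\pi i\int_{i\infty}^xf_C(z)\,dz\qquad(x\in\Q), \]
and let $\Lambda_C$ be the period lattice of $f_C$. Let $\ell$ be a prime congruent to $1$ modulo the conductor. The correspondence $T_\ell$ sends each cusp to $\ell+1$ copies of itself, so $(a_\ell(C)-\ell-1)\{x\}_C\in\Lambda_C$. If $C[2]\simeq V$, we can choose $\ell$ with $a_\ell(C)$ odd, since the elements of order $3$ in $\Gal(\Q(V)/\Q)$ are commutators. In this case $\{x\}_C\in\Lambda_C\otimes\Z_{(2)}$ for all $x$.

As $N$ is odd, the Manin constant of the optimal curve isogenous to $A$ is odd \cite{AU}. Moreover $A$ has no rational $2$-isogeny. So $\Lambda_A$ and the N\'eron lattice of $A$ agree after tensoring with $\Z_{(2)}$. The discriminant of $A$ is negative, so the N\'eron lattice has a basis $\omega,\bar\omega$ in which $\omega+\bar\omega$ is the real period. Since $\{-x\}_A$ is the complex conjugate of $\{x\}_A$, we can write
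\[ \{x\}_A=\varphi_A(x)\,\omega+\varphi_A(-x)\,\bar\omega\quad\text{with}\quad\varphi_A\colon\Q/\Z\to\Z_{(2)}. \]

Let $h\mid n$, and let $\psi$ be a Dirichlet character modulo $h$, not necessarily primitive. For a function $\varphi$ from $\Q/\Z$ to a $\Z_{(2)}$-module $\Lambda$, put
\[ S(\psi,\varphi)\colonequals\sum_{a\in(\Z/hd\Z)^\times}\psi(a)\chi_d(a)\,\varphi\Bigl(\frac a{hd}\Bigr)\in\Lambda\otimes\Z[\psi]. \]
If $\psi$ is primitive, Birch's formula says that the image of $S(\psi,\{\cdot\}_C)$ in $\C$ is the Gauss sum of $\psi\chi_d$ times $L(f_C,\bar\psi\chi_d,1)$. The element $S(\psi,\{\cdot\}_C)$ lies in a rank one eigenspace for complex conjugation on $\Lambda_C$, so it vanishes exactly when this $L$-value does.

When $C$ is $A$ or one of the curves of \S\ref{sec:raise}, the Dirichlet series $L(f_C,\psi\chi_d,s)$ is the full $L$-function $L(C^d,\psi,s)$. Indeed, $C$ has good reduction at the primes dividing $d$, and at $p$ its reduction is either good or remains additive over $K$.

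\subsection{Dividing by a power of 2}

Call $\varphi$ a \emph{$d$-symbol} if it is killed by $T_\ell$ for all $\ell\mid d$, that is,
\begin{equation} \label{e:hecke}
\varphi(\ell x)+\sum_{j=0}^{\ell-1}\varphi\Bigl(\frac{x+j}{\ell}\Bigr)=0.
\end{equation}
For example, $\varphi_A$ is a $d$-symbol. Write $\psi_0$ for the part of $\psi$ of odd order. The primes $\ell\mid d$ have odd order modulo $n$, so $\psi(\ell)=\psi_0(\ell)$. Let $\nu(\psi)$ be the number of primes $\ell\mid d$ with $\psi(\ell)=1$.

\begin{lem} \label{l:divide}
There are finitely many integers $c_i$, integers $a_i$ prime to $h$, and elements $x_i\in\Q/\Z$, depending only on $d$, $h$, and $\psi_0$, with the following property. If
\[ D(\psi,\varphi)\colonequals\sum_ic_i\,\psi(a_i)\,\varphi(x_i), \]
then $S(\psi,\varphi)=2^{\nu(\psi)}D(\psi,\varphi)$ for every $d$-symbol $\varphi$.
\end{lem}

\begin{proof}
Let $d_1$ be the product of the primes $\ell\mid d$ with $\psi(\ell)=1$. For $\ell\mid d_1$ write $(a/\ell)=1-2\epsilon_\ell(a)$ with $\epsilon_\ell(a)\in\{0,1\}$, and expand $\chi_d$ accordingly. This expresses $S(\psi,\varphi)$ as a sum, over $t\mid d_1$, of terms
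\[ (-2)^{\#\{\ell\mid t\}}\sum_{a\in(\Z/hd\Z)^\times}\psi(a)w_t(a)\,\varphi\Bigl(\frac a{hd}\Bigr), \]
where $w_t$ is an integer-valued function of the Legendre symbols of $a$ at the primes dividing $td/d_1$.

We now remove the primes $\ell\mid d_1/t$ from the modulus, one at a time. Let $M\ell$ be the current modulus, and let $w$ be a function of the same kind as $w_t$. By \eqref{e:hecke}, the sum of $\varphi(a'/M\ell)$ over the units $a'$ congruent to a given $a$ modulo $M$ is $-\varphi(\ell a/M)-\varphi(\ell^{-1}a/M)$. Since $\psi(\ell)=1$ and $w(\ell a)=w(\ell^{-1}a)$, we get
\[ \sum_{a\in(\Z/M\ell\Z)^\times}\psi(a)w(a)\,\varphi\Bigl(\frac a{M\ell}\Bigr)=-2\sum_{a\in(\Z/M\Z)^\times}\psi(a)w(\ell a)\,\varphi\Bigl(\frac aM\Bigr). \]
The function $a\mapsto w(\ell a)$ is again of the same kind. Thus every prime dividing $d_1$ contributes a factor $2$ to every term, and the remaining coefficients have the stated form.
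\end{proof}

The expression $D(\psi,\varphi)$ makes sense for every function $\varphi$, including those with values in $\F_2$.

\subsection{The central values of the CM curve}

We need two theorems on CM curves, in the following special case.

\begin{thm} \label{t:cm}
Let $C$ be an elliptic curve over $\Q$ with CM by a maximal order, and let $M$ be a totally real abelian number field.
\begin{enumerate}
\item[(a)] \textup{(Burungale--Tian \cite{BT})} If $\Sel_{2^\infty}(C/M)$ is finite, then $L(C/M,1)\neq0$.
\item[(b)] \textup{(Burungale--Flach \cite{BF})} If $L(C/M,1)\neq0$, then $C(M)$ and $\Sha(C/M)$ are finite and the BSD formula for $L(C/M,1)$ holds.
\end{enumerate}
\end{thm}

Part (a) is the rank zero converse theorem for CM newforms on $\Gamma_1$, applied to the twists of $f_C$ by the characters of $\Gal(M/\Q)$. Part (b) is proved over the compositum of $M$ with the CM field. It descends to $M$ because the restriction of scalars is isogenous to $C\times C$.

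\begin{prop} \label{p:unit}
For every primitive character $\psi$ of conductor dividing $n$, the number $D(\psi,\varphi_A)$ is a unit of $\Z_{(2)}[\psi]$.
\end{prop}

\begin{proof}
We first treat the characters of odd order, which are the characters of $G$. By Proposition \ref{p:selmer} and Theorem \ref{t:cm}, the BSD formula holds for $L(A^d/F,1)\neq0$. Up to a power of $p$, the period in this formula is
\[ \bigl((\omega+\bar\omega)/\sqrt d\,\bigr)^{[F:\Q]}\,|\operatorname{disc}F|^{-1/2}. \]
Birch's formula and the conductor-discriminant formula therefore give, up to sign and a power of $p$,
\[ \prod_{\psi\in\widehat G}S(\psi,\varphi_A)=\frac{\#\Sha(A^d/F)}{(\#A^d(F))^2}\prod_wc_w, \]
where the $c_w$ are the Tamagawa numbers of $A^d$ over $F$.

The two groups on the right have odd order, as $\Sel_2(A^d/F)=0$. At the places dividing $c$ the reduction is additive and there is no local $2$-torsion (Lemma \ref{l:local}), so $c_w$ is odd. At a place $w$ above $\ell\mid d$ the reduction has type $\mathrm I_0^*$ and $c_w=\#A(F_w)[2]=2$. The number of places above $\ell$ is the number of $\psi\in\widehat G$ with $\psi(\ell)=1$. So the right side has $2$-adic valuation $\sum_\psi\nu(\psi)$. By Lemma \ref{l:divide}, $\prod_\psi D(\psi,\varphi_A)$ is a $2$-adic unit. Each factor is $2$-integral, and hence is a unit.

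Now let $\psi\neq1$ be arbitrary, of conductor $h$, and view $\psi_0$ as a character modulo $h$. By Lemma \ref{l:divide},
\[ D(\psi,\varphi_A)\equiv D(\psi_0,\varphi_A) \]
modulo every prime above $2$. If $\psi_0\neq1$, then $\psi_0$ is primitive modulo $h$ and we are done. Otherwise $h=p$, and $\psi_0$ is the trivial character $\mathbf 1_p$ modulo $p$. The Hecke relation at $p$ gives
\[ S(\mathbf 1_p,\varphi_A)=\begin{cases}
(a_p(A)-2\chi_d(p))\,S(\mathbf 1,\varphi_A), & \text{if $p\nmid c$;}\\
-\chi_d(p)\,S(\mathbf 1,\varphi_A), & \text{if $p\mid c$.}
\end{cases} \]
In the first case $a_p(A)$ is odd by Lemma \ref{l:local}. So $D(\mathbf 1_p,\varphi_A)$ is a unit in both cases.
\end{proof}

\section{Raising the level} \label{sec:raise}

\subsection{Curves with the same 2-torsion}

\begin{lem} \label{l:family}
There are infinitely many primes $q\nmid2cpd$ for which there is an elliptic curve $B$ over $\Q$, with an isomorphism $B[2]\simeq V$, such that:
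\begin{enumerate}
\item[(i)] $B$ has conductor $Nq$, and its minimal discriminant has valuation $2$ at $q$;
\item[(ii)] $q\equiv2\pmod3$, and $q$ is a primitive root modulo $n$;
\item[(iii)] $a_2(B)$ is even, and $a_\ell(B)=0$ for all $\ell\mid d$;
\item[(iv)] $A^d$ and $B^d$ have the same Kummer image in $H^1(\Q_\ell,V)$ for all $\ell\mid2d$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the family of Rubin and Silverberg \cite{RS}. For $u,v\in\Z$ put
\[ B\colon y^2=x^3+48c^2uv\,x+16c^2(u^3-16c^2v^3),\qquad q\colonequals u^3+16c^2v^3. \]
The roots of the cubic are the numbers $u\theta+v\theta^2$ with $\theta^3=-16c^2$. This identifies $B[2]$ with $V$, and $(u,v)=(1,0)$ gives $A$. If $u\equiv1\pmod4$, then $B$ has the integral model
\[ y^2+y=x^3+3c^2uv\,x+\frac{c^2u^3-16c^4v^3-1}{4}, \]
of discriminant $-27c^4q^2$. Its reduction at $2$ is good and supersingular.

We impose congruences on $(u,v)$. First, we take $(u,v)$ close to $(1,0)$ at the primes dividing $2d$. This gives (iii). It also gives (iv): the local Kummer images have the same order, and finitely many points generating the image for $A^d$ deform to points of $B^d$ with the same Kummer classes.

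Second, we take $u\equiv2\pmod3$, and $u\equiv1\pmod{c'}$ when $p\nmid c$. Third, we arrange that $q$ is a primitive root modulo $p^2$. If $p\equiv2\pmod3$, this is possible with $v\equiv0\pmod{p^2}$, since every unit modulo $p^2$ is a cube. If $p\equiv1\pmod3$, it is possible with $u\equiv0\pmod{p^2}$, since $16c^2$ is not a cube and both nontrivial classes modulo cubes contain primitive roots.

The cubic form $q$ is irreducible, and its values on the chosen congruence class have no common prime factor. Heath-Brown and Moroz \cite{HBM} proved that under these conditions a binary cubic form takes infinitely many prime values on the class. Let $q$ be such a value; it satisfies (ii). As $q\nmid uv$, the curve $B$ has multiplicative reduction at $q$. At a prime dividing $c$, inertia has no nonzero fixed vector on $V$. So the conductor exponents of $A$ and $B$ there both equal $2$ plus the Swan conductor of $V$. This proves (i).
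\end{proof}

Fix $q$ and $B$ as in the lemma, and put $E\colonequals B^d$.

\subsection{Characters of order greater than 2}

Define $\varphi'(x)\colonequals\varphi_A(x)+\varphi_A(qx)$.

\begin{lem} \label{l:cong}
There is a homomorphism $\iota\colon\Lambda_B\otimes\Z_{(2)}\to\F_2$ such that $\iota(\{x\}_B)\equiv\varphi'(x)\pmod2$ for all $x\in\Q$.
\end{lem}

\begin{proof}
Let $\frakm$ be the maximal ideal of the full Hecke algebra of level $\Gamma_0(Nq)$ attached to $f_B$ modulo $2$. Its Galois representation is $V$. This is absolutely irreducible, and its restriction to a decomposition group at $2$ is not scalar, because $\Q(\sqrt[3]{4c})$ is ramified at $2$. For an odd level, these conditions imply that $J_0(Nq)[\frakm]$ has dimension $2$ \cite[Proposition 2.4]{Buzzard}. By duality the same holds for $H/\frakm H$, where $H\colonequals H_1(X_0(Nq),\Z)$. So the period map induces an isomorphism $H/\frakm H\simeq\Lambda_B/2\Lambda_B$.

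The modular symbol $\varphi'$ has level $Nq$, and its reduction modulo $2$ is killed by $\frakm$. For the operators at primes $\ell\neq q$, this holds because $a_\ell(A)\equiv a_\ell(B)\pmod2$. At $q$ we have $a_q(A)=0$ and $a_q(B)=\pm1$, and
\[ (U_q\varphi')(x)=q\,\varphi_A(x)-\varphi_A(qx)\equiv\varphi'(x)\pmod2. \]
So the homomorphism $H\to\F_2$ defined by $\varphi'$ is the period map followed by some $\iota$.

The difference $\delta(x)\colonequals\varphi'(x)-\iota(\{x\}_B)\in\F_2$ then depends only on the cusp of $X_0(Nq)$ defined by $x$. Choose a prime $\ell\equiv1\pmod{Nq}$ with $a_\ell(B)$ odd, as in \S\ref{s:integral}. Then $\delta=T_\ell\delta=(\ell+1)\delta=0$.
\end{proof}

\begin{prop} \label{p:nonquad}
If $\psi$ is a character of $\Gal(K/\Q)$ with $\psi^2\neq1$, then $L(E,\bar\psi,1)\neq0$.
\end{prop}

\begin{proof}
View $\psi$ as a primitive Dirichlet character. Both $\{\cdot\}_B$ and $\varphi'$ are $d$-symbols with values in torsion-free modules; for the first this is Lemma \ref{l:family}(iii). Suppose that $L(E,\bar\psi,1)=0$. Then $S(\psi,\{\cdot\}_B)=0$, so $D(\psi,\{\cdot\}_B)=0$ by Lemma \ref{l:divide}. Applying $\iota$ gives
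\[ D(\psi,\varphi')\in2\Z_{(2)}[\psi]. \]
On the other hand, a change of variable gives $S(\psi,\varphi')=(1+\zeta)S(\psi,\varphi_A)$ with $\zeta\colonequals(\psi\chi_d)(q)^{-1}$. Hence
\[ D(\psi,\varphi')=(1+\zeta)D(\psi,\varphi_A). \]
By Proposition \ref{p:unit}, $1+\zeta$ is divisible by $2$ in $\Z_{(2)}[\psi]$. For a root of unity this forces $\zeta=\pm1$. But $q$ is a primitive root modulo $n$ and $\psi^2\neq1$, so $\zeta^2\neq1$, a contradiction.
\end{proof}

\subsection{The trivial and quadratic characters} \label{s:quadratic}

We use the following converse theorem. Its corank zero case has also been proved by Burungale and Tian \cite{BT2}.

\begin{thm}[OpenAI \cite{OpenAI}] \label{t:converse}
If the $2^\infty$-Selmer group of an elliptic curve over $\Q$ has corank $0$ or $1$, then the analytic rank of the curve equals that corank.
\end{thm}

Let $p^*\colonequals(-1)^{(p-1)/2}p$, so that $\Q(\sqrt{p^*})$ is the quadratic subfield of $K$.

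\begin{prop} \label{p:quad}
One of the curves $E$ and $E^{p^*}$ has analytic rank $0$, and the other has analytic rank $1$.
\end{prop}

\begin{proof}
The $2$-Selmer groups of $A^d$, $E$, and $E^{p^*}$ over $\Q$ are subgroups of $H^1(\Q,V)$. We check that their local conditions agree away from $q$. At the places dividing $cp\infty$ this follows from Lemma \ref{l:local}. At the primes dividing $2d$, the conditions for $A^d$ and $E$ agree by Lemma \ref{l:family}(iv). Those for $E$ and $E^{p^*}$ agree at $\ell\mid d$ because $\ell$ splits in $\Q(\sqrt{p^*})$. They agree at $2$ because the reduction is good and the twist is unramified \cite[Lemma 2.10]{MR}. At all other primes different from $q$, the three conditions are the unramified one.

The group $\Sel_2(A^d/\Q)$ is zero, since it embeds in $\Sel_2(A^d/F)$. So $\Sel_2(E/\Q)$ and $\Sel_2(E^{p^*}/\Q)$ embed in their local conditions at $q$. These have dimension $1$, as $q\equiv2\pmod3$.

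By Kramer's congruence \cite[Theorem 2.7]{MR}, the sum of the two Selmer dimensions has the parity of the sum of the dimensions of the cokernels of the local norm maps on $E$ from $\Q(\sqrt{p^*})$. These cokernels vanish where the two local conditions agree \cite[Lemma 2.9]{MR}. The prime $q$ is inert in $\Q(\sqrt{p^*})$ and the component group of $E$ at $q$ is $\Z/2\Z$, so the cokernel at $q$ has order $2$. The two Selmer dimensions are therefore $0$ and $1$, in some order. There is no rational $2$-torsion, so by the Cassels--Tate pairing these are also the $2^\infty$-Selmer coranks. Theorem \ref{t:converse} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{t:seed}}]
Propositions \ref{p:nonquad} and \ref{p:quad} show that $L(E/K,s)=\prod_\psi L(E,\psi,s)$ has a simple zero at $s=1$.

Inertia at $3$ acts on $E[2]=V$ through a group of order divisible by $3$. So $E$ has potentially good reduction at $3$, and some element of inertia acts on the Tate modules at all primes other than $3$ with order $3$, and hence with trace $-1$. This element fixes $\mu_{pn}$, and $-1\not\equiv2\pmod p$. Thus \eqref{e:star} holds.

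Finally, $q$ divides the denominator of $j(E)$. So $E$ has no CM, and we obtain infinitely many $j$-invariants as $q$ varies.
\end{proof}

\section{Heegner points} \label{sec:heegner}

In this section $E$ is any curve satisfying the hypotheses of Theorem \ref{t:spread}. Let $K^+$ be the maximal real subfield of $K$. We write $\mathbb I$ and $\mathbb I^+$ for the groups of finite ideles of $K$ and $K^+$.

\subsection{The parametrization}

By cyclic base change, $E$ is modular over $K^+$. The sign of $L(E/K,s)$ is $-1$. So the local root numbers determine a totally definite incoherent quaternion algebra $\mathbb B$ over $K^+$, with an embedding $\mathbb I\hookrightarrow\mathbb B_f^\times$, and the Shimura curves $X_U$ of $\mathbb B$ parametrize $E$ over $K^+$ \cite[Chapter 1]{YZZ}. We use parametrizations $\phi\colon X_U\to E$ that kill the Hodge class. Evaluating $\phi$ at the CM points gives a function
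\[ y\colon\mathbb B_f^\times/U\to E(K^{\mathrm{ab}}),\qquad y(tg)=\sigma_t\,y(g)\quad(t\in\mathbb I), \]
where $t\mapsto\sigma_t$ is the suitably normalized Artin map. After multiplying $\phi$ by an integer, we may assume that $y$ is invariant under $\mathbb I^+$.

\begin{thm}[Yuan--Zhang--Zhang, Nekov\'a\v r] \label{t:gzk}
The following statements hold.
\begin{enumerate}
\item[(a)] One can choose $U$ and $\phi$ so that the trace of $y(1)$ to $K$ has infinite order.
\item[(b)] Let $L/K$ be a finite abelian extension on which $\mathbb I^+$ acts trivially. Suppose that for every character $\chi$ of $\Gal(L/K)$, some $y(g)$ has nonzero $\chi$-component in $E(K^{\mathrm{ab}})\otimes\C$. Then $\Sha(E/L)$ is finite, and for every such $\chi$ we have
\[ \ord_{s=1}L(E/K,\chi,s)=\dim\,(E(L)\otimes\C)^\chi=1. \]
\end{enumerate}
\end{thm}

Part (a) and the analytic assertion in (b) follow from the Gross--Zagier formula \cite[Theorems 1.2 and 1.3]{YZZ}. The rest of (b) is \cite[Theorem 3.2]{Nekovar}, which applies because $E$ has no CM.

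Fix $\phi$ as in (a). We shrink $U$ so that it is a product of local subgroups and so that $U_1\colonequals U\cap\mathbb I$ satisfies
\begin{equation} \label{e:small}
K^\times\cap U_1\mathbb I^+=(K^+)^\times.
\end{equation}
This is possible because $a/\bar a$ is a root of unity for every $a$ in the left side. Choose a finite set $\Sigma$ of rational primes, containing $p$ and the bad primes of $E$, such that $U_w\simeq\GL_2(\mathcal O_w)$ contains $\mathcal O_{K,w}^\times$ for every prime $w$ of $K^+$ not above $\Sigma$. Define
\[ \mathcal P\colonequals\{\ell\notin\Sigma:\ \ell\equiv1\ (\mathrm{mod}\ pn),\ a_\ell(E)\not\equiv2\ (\mathrm{mod}\ p)\}. \]
This set has positive density by \eqref{e:star}.

\subsection{Tracing}

Let $\ell\in\mathcal P$ and let $w$ be a prime of $K^+$ above $\ell$. As $\ell$ splits completely in $K$, we may identify $U_w$ with $\GL_2(\Z_\ell)$ in such a way that $K_w^\times$ is the diagonal torus. Put $g_w\colonequals\left(\begin{smallmatrix}\ell&1\\0&1\end{smallmatrix}\right)$.

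For a product $M$ of distinct primes of $\mathcal P$, let $g_M\colonequals\prod_{w\mid M}g_w$, and let $U_M$ be the stabilizer in $U_1$ of $g_MU$. It is obtained from $U_1$ by replacing $\mathcal O_{K,w}^\times$ with $\Z_\ell^\times(1+\ell\mathcal O_{K,w})$ for each $w\mid M$. Let $H_M$ be the class field of $K^\times U_M\mathbb I^+$. Then $y(g_M)\in E(H_M)$. Put $y_K\colonequals\Tr_{H_1/K}y(1)$, a point of infinite order.

\begin{lem} \label{l:trace}
The field $H_M$ contains $\sqrt[n]{\ell}$ for every prime $\ell\mid M$. Modulo torsion,
\[ \Tr_{H_M/K}y(g_M)=\prod_{\ell\mid M}(a_\ell(E)-2)^{[K^+:\Q]}\,y_K. \]
\end{lem}

\begin{proof}
Let $\chi_\ell$ be the Kummer character of $K(\sqrt[n]{\ell})/K$. Complex conjugation inverts it and its order is odd, so it is trivial on $\mathbb I^+$. Since $\ell\equiv1\pmod{pn}$ is an $n$th power in $\Q_p$, the character $\chi_\ell$ is ramified only above $\ell$, and only tamely. So it is trivial on $U_M$. This proves the first assertion.

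By \eqref{e:small} we have $\Gal(H_M/H_1)\simeq U_1/U_M$. Of the $\ell+1$ cosets defining the Hecke operator $T_w$, exactly $\ell-1$ form the orbit of $g_wU_w$ under $\mathcal O_{K,w}^\times$. The other two are represented by diagonal matrices $t_1,t_2$. If $g$ has trivial component at $w$, the sum of $y$ over the $\mathcal O_{K,w}^\times$-orbit of $gg_wU$ is therefore
\[ (a_\ell(E)-\sigma_{t_1}-\sigma_{t_2})\,y(g) \]
modulo torsion. Apply this for each $w\mid M$, and then take the trace from $H_1$ to $K$.
\end{proof}

\subsection{Nontorsion}

\begin{proof}[Proof of Theorem \textup{\ref{t:spread}}]
Choose a $\Z_p$-linear map $\lambda\colon E(K)\otimes\Z_p\to\Z_p$ with $\lambda(y_K)\neq0$, and an integer
\begin{equation} \label{e:r}
r>k\,[K:\Q]\,\ord_p\lambda(y_K).
\end{equation}
Let $M=\ell_1\cdots\ell_r$ be a product of distinct primes of $\mathcal P$. Put
\[ L\colonequals K(\sqrt[n]{\ell_1},\dots,\sqrt[n]{\ell_r}),\qquad\Gamma\colonequals\Gal(L/K),\qquad P\colonequals\Tr_{H_M/L}y(g_M). \]
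The element in \eqref{e:star} has determinant $1$ and trace different from $2$ on $E[p]$, so $E(K)[p]=0$. As $\Gamma$ is a $p$-group, also $E(L)[p]=0$. So $E(L)\otimes\Z_p$ is free, and its submodule of invariants $E(K)\otimes\Z_p$ is a direct summand. Extend $\lambda$ to a $\Z_p$-valued linear form on $E(L)\otimes\Z_p$.

For a character $\chi\colon\Gamma\to\mu_n\subset\Qbar_p$, define
\[ \Theta(\chi)\colonequals\prod_{i=0}^{k-1}\ \sum_{\sigma\in\Gamma}\chi(\sigma)^{p^i}\lambda(\sigma P). \]
Expanding the product gives $\Theta(\chi)=\sum_\sigma b_\sigma\chi(\sigma)$, with coefficients $b_\sigma\in\Z_p$ independent of $\chi$. For $m\mid M$, let $\chi_m\colonequals\prod_{\ell\mid m}\chi_\ell$, which is the Kummer character of $L_m/K$. With $\mu$ the M\"obius function,
\[ \sum_{m\mid M}\mu(m)\,\Theta(\chi_m)=\sum_{\sigma\in\Gamma}b_\sigma\prod_{\ell\mid M}(1-\chi_\ell(\sigma)). \]
The right side has valuation at least $r/[K:\Q]$. By Lemma \ref{l:trace} and the definition of $\mathcal P$, the term with $m=1$ has valuation $k\ord_p\lambda(y_K)$, and this is smaller by \eqref{e:r}. So $\Theta(\chi_m)\neq0$ for some divisor $m>1$ of $M$.

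For this $m$, the point $P$ has a nonzero component at a character of $\Gal(L_m/K)$ of each of the orders $p,p^2,\dots,p^k$. Characters of the same order are conjugate over $\Q$, so all nontrivial characters of $\Gal(L_m/K)$ give nonzero components. So does the trivial character, by Lemma \ref{l:trace}. Theorem \ref{t:gzk}(b) now applies to $L_m$.
\end{proof}

\subsection{Descent to the pure field}

\begin{proof}[Proof of Theorem \textup{\ref{t:main}}]
Let $E$ be one of the curves of Theorem \ref{t:seed}. Applying Theorem \ref{t:spread} to disjoint sets of $r$ primes gives infinitely many squarefree $m>1$. Fix one of them. As $\Sha(E/L_m)$ is finite, so is $\Sha(E/\Q(\sqrt[n]{m}))$.

The space $E(L_m)\otimes\C$ is a direct sum of $n$ lines, one for each character $\chi$ of $\Gal(L_m/K)$. The abelian group $\Gal(L_m/\Q(\sqrt[n]{m}))\simeq(\Z/n\Z)^\times$ permutes these lines, with one orbit for each order $p^i$, where $0\leq i\leq k$. The invariants in the line with $i=0$ form $E(\Q)\otimes\C$. For $i\geq1$ the stabilizer of a line is a $p$-group, and it acts by the same character on all lines of the orbit. Complex conjugation on the coefficients preserves the orbit, so this character is real, and hence trivial. Each of these $k$ orbits thus contributes one invariant line, and
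\[ \rk E\bigl(\Q(\sqrt[n]{m})\bigr)=\rk E(\Q)+k. \]

It remains to find the analytic rank. Let $K_i\colonequals\Q(\mu_{p^i})$, and let $\xi_i$ be a faithful character of $\Gal(K_i(\sqrt[p^i]{m})/K_i)$. The Artin formalism gives
\[ L\bigl(E/\Q(\sqrt[n]{m}),s\bigr)=L(E,s)\prod_{i=1}^kL(E/K_i,\xi_i,s),\qquad L(E/K,\xi_i,s)=\prod_\alpha L(E/K_i,\xi_i\alpha,s), \]
where $\alpha$ runs over the characters of the $p$-group $\Gal(K/K_i)$. All factors are entire, by cyclic base change. Conjugating both the coefficients and the field $K_i$ shows that the factors for $\alpha$ and $\alpha^{-1}$ vanish to the same order at $s=1$. The simple zero of $L(E/K,\xi_i,s)$ therefore belongs to the factor with $\alpha=1$. Finally, $L(E,s)$ vanishes to order at most $1$, so its order equals $\rk E(\Q)$ by the theorems of Gross--Zagier and Kolyvagin. The analytic rank over $\Q(\sqrt[n]{m})$ is thus $\rk E(\Q)+k$.
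\end{proof}

\end{document}
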